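\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}

\title[A short proof of positivity in equivariant $K$-theory]
{A short proof of positivity in $T$-equivariant $K$-theory of
Kac-Moody partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} We give a short proof of the theorem of Compton and Kumar that
the boundary ideal sheaves of opposite Schubert varieties multiply with
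alternating signs in the torus-equivariant $K$-theory of $G/P$. Here $G$ is a
symmetrizable Kac-Moody group and $P$ is a parabolic subgroup of finite type.
The signs come from generic smoothness and Kawamata-Viehweg vanishing on smooth
projective varieties. The proof does not use rational singularities, the
Cohen-Macaulay property, Frobenius splitting or the known case $P=B$.

\section{Introduction}

This note reproves the main theorem of Compton-Kumar \cite{CK}, and keeps their
notation where possible.

Fix a complex symmetrizable Kac-Moody group $G$, completed along the negative
roots. Write $B,B^-$ for its standard Borel subgroups, $T$ for the adjoint
torus, $W$ for the Weyl group and $\alpha_1,\dots,\alpha_r$ for the simple
roots. Let $P\supset B$ be a parabolic subgroup with finite-dimensional Levi
factor, and let $W^P$ consist of the shortest elements of the cosets in
$W/W_P$. For $u\in W^P$, the thick flag variety $\bar X_P=G/P$ contains the
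opposite cell $C^u_P=B^-uP/P$, its closure $X^u_P$, and the boundary
$\partial X^u_P=X^u_P\setminus C^u_P$, all taken reduced. The ideal sheaves
$\xi^u_P=\cO_{X^u_P}(-\partial X^u_P)$ give a basis, with infinite sums allowed,
of the Grothendieck ring $K^0_T(\bar X_P)$ of equivariant coherent sheaves. Its
structure constants are defined by
\begin{equation}\label{product}
[\xi^u_P]\cdot[\xi^v_P]=\sum_{w\in W^P}d^w_{u,v}(P)\,[\xi^w_P],
\qquad d^w_{u,v}(P)\in R(T),
\end{equation}
where $R(T)$ is the representation ring of $T$.

\begin{theorem}[Compton-Kumar]\label{mainthm}
For all $u,v,w\in W^P$,
\[
(-1)^{l(u)+l(v)+l(w)}\,d^w_{u,v}(P)\in
\bZ_{\geq0}[e^{-\alpha_1}-1,\dots,e^{-\alpha_r}-1].
\]
\end{theorem}

For semisimple $G$, this is a conjecture of Graham-Kumar \cite{GK}, settled by
Anderson-Griffeth-Miller \cite{AGM} after the non-equivariant work of Brion
\cite{Br}. Kumar \cite{Ku} treated Kac-Moody groups with $P=B$, and
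Baldwin-Kumar \cite{BaKu} treated the basis of structure sheaves.

The proof in \cite{CK} takes place on singular intersections. It needs the
Cohen-Macaulay property of opposite Schubert varieties and their boundaries,
rational singularities and Frobenius splitting of Richardson varieties, and
homological transversality. It then uses Elkik's theorem, relative vanishing and
semicontinuity to carry a vanishing statement from a resolution to a general
fiber of a singular family.

We avoid all of these steps. Take an equivariant log resolution of $X^u_P$, and
let $\eta^u$ be the direct image in $K$-theory of the ideal sheaf of its
boundary. Products of the $\eta^u$ are computed on smooth varieties, where the
ordinary Kawamata-Viehweg theorem gives their signs. It remains to see that
$\eta^u=[\xi^u_P]$. Only an equality of classes is needed, so it suffices to
compare Euler characteristics on Bott-Samelson varieties. Both classes give
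$\delta_{u,w}$. For $\xi^u_P$ this is an induction along $\bP^1$-bundles
(Section \ref{sec:dual}). For $\eta^u$ it is a comparison of weights at two
fixed points (Section \ref{sec:B}). This indirect identification is what removes
the study of singularities.

Several ingredients come from earlier work. Kawamata-Viehweg vanishing was
brought to this problem in \cite{Br}, and mixing spaces with their general
sections are used as in \cite{AGM}. The finite-dimensional quotients and their
equivariant resolutions occur in \cite[\S2]{KS} and \cite[\S6]{Ku}. The proof of
Lemma \ref{push} adapts the normality argument of Kashiwara-Shimozono
\cite[Proposition 3.2]{KS} to reducible subschemes. The class $\eta^u$ is the
motivic Chern class of the cell at $y=0$; for semisimple $G$ its equality with
$[\xi^u_P]$ appears in this form in \cite[\S5]{AMSS}. The weight comparison is a
version of the familiar Atiyah-Hirzebruch rigidity argument.

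The closest recent work is that of Buch-Chaput-Mihalcea-Perrin \cite{BCMP} and
Yang \cite{Y} on quantum $K$-theory for semisimple $G$. They too apply vanishing
directly on a resolved incidence space, and they deduce polynomiality from
positivity as in Lemma \ref{poly}. They rely on rational singularities of
Schubert varieties, and on Bott-Samelson resolutions of the opposite Schubert
varieties, which are not available for general $G$.

\section{Notation and preliminaries}\label{sec:not}

Varieties are reduced, separated and of finite type over $\bC$; they may be
reducible. Pull-backs and direct images of $K$-classes are derived. We write SNC
for `reduced with simple normal crossings'. The \emph{strata} of an SNC divisor
are the intersections of its components, including the ambient variety. Put
$x_i=e^{-\alpha_i}-1$. The simple roots form a basis of the characters of $T$,
so $R(T)=\bZ[(1+x_1)^{\pm1},\dots,(1+x_r)^{\pm1}]$.

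Let $U,U^-,U_P^-$ be the unipotent radicals of $B$, of $B^-$ and of the
parabolic opposite to $P$. For $w\in W^P$, we denote the point $wP/P$ by $w$,
the cell $BwP/P$ by $C_w^P$, and its closure by $X_w^P$. The letter $P$ is
omitted when $P=B$. We use the following basic structure of flag varieties (see
\cite{Ka}, \cite[Chapters 6, 7]{K} and \cite[\S2]{KS}).

\begin{enumerate}
\item[(F1)] The group $U^u=U^-\cap uU_P^-u^{-1}$ acts simply transitively on
$C^u_P$. The action map identifies $U^u\times C_u^P$ with the open set
$V^u=uU^-P/P$, and $V^u\cap X^u_P=C^u_P$. If $S\subset W^P$ is a finite (lower)
ideal in the Bruhat order, then
$V^S:=\bigcup_{u\in S}V^u=\bigsqcup_{u\in S}C^u_P$.

\item[(F2)] Fix a dominant integral weight $\lambda$ with stabilizer $W_P$, and
embed $\bar X_P$ in the projective space of the completed integrable module of
highest weight $\lambda$. If $f_u$ is the coordinate along the weight space
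$u\lambda$, then $V^u=\{f_u\neq0\}$.

\item[(F3)] A simple reflection $s$ gives a minimal parabolic $P_s$ and a
$\bP^1$-bundle $p:\bar X\to\bar X_{P_s}$. If $ws<w$, each fiber over $p(C^w)$
consists of one point of $C^w$ and an affine line in $C^{ws}$. The Bott-Samelson
variety $\theta_w:Z_w\to\bar X$ is built along a reduced word, by $Z_e=\{e\}$
and $Z_w=Z_{ws}\times_{\bar X_{P_s}}\bar X$. It is smooth and projective of
dimension $l(w)$. For $w\in W^P$, the induced $B$-equivariant map
$\theta:Z_w\to X_w^P$ is an isomorphism over $C_w^P$, and the rest of $Z_w$ is a
union of smooth $B$-stable divisors.
\end{enumerate}

Coherent sheaves on $\bar X_P$ locally have finite free resolutions
\cite[Lemma 8.1]{KS}. Hence their classes can be multiplied and pulled back, and
we can define the $R(T)$-linear map
\[
\chi_w(\kappa):=\chi_T(Z_w,\theta^*\kappa)\in R(T),\qquad w\in W^P.
\]
It depends only on $\kappa|_{V^S}$, for any finite ideal $S$ containing $w$. On
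$V^S$ the sum \eqref{product} is finite, because $\xi^u_P|_{V^S}=0$ for
$u\notin S$.

Two morphisms of smooth varieties with a common target are \emph{transverse} if
the images of their differentials span the tangent space wherever they meet.
Equivalently, their fiber product is smooth of the expected dimension. The
square is then Tor-independent, so proper direct image along one morphism
commutes with pull-back along the other.

Let $U_k^-$ be the normal subgroup of $B^-$ corresponding to the roots $-\beta$
with $\beta$ of height greater than $k$.

\begin{lemma}\label{model}
Let $S\subset W^P$ be a finite ideal. For $k\gg0$, there is a Zariski locally
trivial quotient $\rho:V^S\to M:=U_k^-\backslash V^S$, and $M$ is a smooth
quasi-projective variety. The orbits of $B^-/U^-_k$ on $M$ are the
$O^u:=\rho(C^u_P)$, $u\in S$. Each $O^u$ has codimension $l(u)$ and is
isomorphic to a $T$-module whose weights are negative roots. Each map
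$\rho:C^P_u\to M$, $u\in S$, is transverse to every orbit.
\end{lemma}

\begin{proof}
As $P$ is of finite type, $U^u$ omits only finitely many negative roots. So
$U_k^-\subset U^u$ for all $u\in S$ when $k$ is large. By (F1), the quotient of
$V^u$ is the affine space $(U_k^-\backslash U^u)\times C_u^P$, and these charts
glue to $M$. Each slice $(U_k^-\backslash U^u)\times\{c\}$ lies in an orbit,
which gives the transversality. The slice through $u$ is $O^u$, and the
exponential map identifies it with a $T$-module as stated. Finally, once $k$
exceeds the heights of all $\lambda-u\lambda$, $u\in S$, the $f_u$ are
$U_k^-$-invariant. By (F2) they define an affine morphism $M\to\bP^{|S|-1}$, so
$M$ is quasi-projective.
\end{proof}

\begin{lemma}\label{kv}
Let $D$ be an SNC divisor on a smooth projective variety $N$ of pure dimension
$n$. Suppose that $D=\phi^{-1}(\Delta)$ as a set, where $\phi$ is a morphism to
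a projective variety, injective on a dense open subset of $N$, and $\Delta$ is
an ample effective Cartier divisor. Then $H^i(N,\cO_N(-D))=0$ for $i\neq n$.
\end{lemma}

\begin{proof}
The Kawamata-Viehweg theorem says that $H^i(N,\omega_N(\lceil L\rceil))=0$ for
$i>0$, if $L$ is a nef and big $\mathbb{Q}$-divisor whose fractional part has
SNC support \cite[\S9.1]{La}. Apply it on each component of $N$ to
$L=\epsilon\phi^*\Delta$, with $\epsilon>0$ so small that $\lceil L\rceil=D$,
and use Serre duality.
\end{proof}

\section{Identification of the structure constants}\label{sec:dual}

Recall that a variety $A$ has a seminormalization $A^+\to A$. This is a finite
bijective morphism, and it is an isomorphism exactly over the seminormal locus.
A finite bijective morphism from a variety onto a seminormal variety is an
isomorphism, and $A\times\mathbb{A}^n$ is seminormal if and only if $A$ is (see
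\cite{GT} and \cite[\S I.7.2]{Ko1}).

\begin{lemma}\label{push}
Let $A\subset\bar X$ be a reduced closed $B^-$-stable subscheme, and let $p$ be
as in \textup{(F3)}. Then $Rp_*\cO_A=\cO_{p(A)}$.
\end{lemma}

\begin{proof}
The question is local on $\bar X_{P_s}$. After dividing by $U_k^-$ as in Lemma
\ref{model}, we may treat all the schemes as varieties; seminormality at a point
does not depend on $k$. The sheaf $R^1p_*\cO_A$ vanishes, being a quotient of
$R^1p_*\cO_{\bar X}$. By (F3), each fiber of $A\to p(A)$ is a point or a line.
Hence the Stein factorization $\operatorname{Spec}p_*\cO_{A^+}\to p(A)$ is
finite and bijective, and so
\begin{equation}\label{stein}
\cO_{p(A)}=p_*\cO_A=p_*\cO_{A^+}\quad\text{over the seminormal locus of }p(A).
\end{equation}
It now suffices to show that every such $A$ is seminormal. Indeed, this will
apply to $p^{-1}p(A)$, and thus to $p(A)$.

The non-seminormal locus of $A$ is a union of cells. If it is ever nonempty,
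choose a pair $(A,v)$, with $v\in W$ of least length, such that $A$ is not
seminormal at $v$. Then $v\ne e$, because $C^e$ is open and smooth. Take $s$
with $vs<v$, and the corresponding $p$. By minimality, $p^{-1}p(A)$ is
seminormal at $vs$, so $p(A)$ is seminormal at $p(v)$. Put
$\cF=\cO_{A^+}/\cO_A$. From \eqref{stein} and $R^1p_*\cO_A=0$ we get $p_*\cF=0$
near $p(v)$. On the other hand, the support of $\cF$ contains $v$ but not $vs$.
It therefore meets the line $p^{-1}p(v)$ in a nonempty finite set, and is finite
over a neighborhood of $p(v)$. So $p_*\cF\neq0$ at $p(v)$, a contradiction.
\end{proof}

\begin{proposition}\label{duality}
For $u,w\in W^P$, we have $\chi_w([\xi^u_P])=\delta_{u,w}$. Consequently,
\begin{equation}\label{dchi}
d^w_{u,v}(P)=\chi_w([\xi^u_P]\cdot[\xi^v_P]).
\end{equation}
\end{proposition}

\begin{proof}
Let $A$ be as in Lemma \ref{push} and $w\in W$. We claim that
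$\chi_T(Z_w,\theta_w^*[\cO_A])$ is $1$ if $w\in A$, and $0$ otherwise. For $w=e$
this holds because $e\in A$ forces $A=\bar X$. Otherwise let $s$ be the last
letter of the reduced word of $w$. Base change for the flat map $p$ and Lemma
\ref{push} give
\[
\chi_T(Z_w,\theta_w^*[\cO_A])
=\chi_T(Z_{ws},\theta_{ws}^*\,p^*p_*[\cO_A])
=\chi_T(Z_{ws},\theta_{ws}^*[\cO_{p^{-1}p(A)}]).
\]
By (F3), $ws\in p^{-1}p(A)$ if and only if $w\in A$. The claim follows by
induction.

Apply the claim to the inverse images of $X^u_P$ and $\partial X^u_P$ under the
smooth map $\bar X\to\bar X_P$, and subtract. We find that $\chi_w([\xi^u_P])$
is $1$ if $w\in C^u_P$, and $0$ otherwise. Applying $\chi_w$ to \eqref{product}
then gives \eqref{dchi}.
\end{proof}

\section{The classes $\eta^u$ and the variety $\cZ$}

From now on, fix a finite ideal $S\subset W^P$ and a quotient $M$ as in Lemma
\ref{model}. For $w\in S$ and $\kappa\in K_T(M)$, we shorten
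$\chi_w(\rho^*\kappa)$ to $\chi_w(\kappa)$.

\begin{defn}
Let $u\in S$. Equivariant resolution of singularities \cite[Chapter 3]{Ko2}
provides a smooth $B^-/U_k^-$-variety $Y^u$ and a projective equivariant map
$\pi_u:Y^u\to\overline{O^u}\subset M$, which is an isomorphism over $O^u$ and
for which $\partial Y^u:=Y^u\setminus\pi_u^{-1}(O^u)$ is an SNC divisor. Set
\[
\eta^u:=\pi_{u*}[\cO_{Y^u}(-\partial Y^u)]\in K_T(M).
\]
\end{defn}

Take $w\in S$ and $u_1,\dots,u_m\leq w$ in $W^P$; only $m=1,2$ will be needed.
Put
\[
d=l(w)-\sum_i l(u_i),\qquad Y=Y^{u_1}\times\dots\times Y^{u_m},
\]
and let $\partial Y$ be the sum of the pull-backs of the $\partial Y^{u_i}$. The
group $U$ acts on $Z_w$ and $X_w^P$ through a finite-dimensional unipotent
quotient $\bar U$, on which $T$ acts by conjugation. Let
$Q=\{1\}\times\bar U^{m-1}\subset\bar U^m$. By the exponential map, $Q$ is a
$T$-module whose weights are positive roots. Consider the $T$-equivariant map
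\[
F:Q\times Z_w\to(X_w^P)^m,\qquad F(b,z)=(b_1\theta(z),\dots,b_m\theta(z)).
\]
Composing it with $\rho^m$, define
\[
\cZ:=(Q\times Z_w)\times_{M^m}Y,\qquad
\partial\cZ:=(Q\times Z_w)\times_{M^m}\partial Y.
\]
Let $q:\cZ\to Q$ be the projection, a projective morphism, and let
$\phi:\cZ\to(X_w^P)^m$ be induced by $F$.

\begin{proposition}\label{Z}
\textup{(a)} $\cZ$ is smooth of pure dimension $d+\dim Q$, and $\partial\cZ$ is
an SNC divisor.

\textup{(b)} In $K_T(Q)$ we have
$q_*[\cO_\cZ(-\partial\cZ)]=\chi_w(\eta^{u_1}\cdots\eta^{u_m})\,[\cO_Q]$.

\textup{(c)} The map $(q,\phi)$ is injective on a dense open $T$-stable subset
$\cZ^\circ$.

\textup{(d)} As a set, $\partial\cZ=\phi^{-1}(\Delta)$ for a $T$-stable ample
effective Cartier divisor $\Delta$ on $(X_w^P)^m$.
\end{proposition}

\begin{proof}
(a) Let $\bar U^m$ act on $Q\times Z_w$ by
$a\cdot(b,z)=((a_ib_ia_1^{-1})_i,\,a_1z)$. Then $F$ is equivariant. So at each
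point the image of its differential contains the tangent space to a
$\bar U^m$-orbit, that is, to a product of cells $C_v^P$ with $v\le w$.
Likewise, each stratum of $\partial Y$ is stable under the connected group
$(B^-/U_k^-)^m$, so the image of its tangent space in that of $M^m$ contains the
tangent space to an orbit of this group. By Lemma \ref{model}, $\rho^m\circ F$
is transverse to every stratum. This proves (a).

(b) By transversality, the direct image of $[\cO_\cZ(-\partial\cZ)]$ on
$Q\times Z_w$ is the pull-back of
$\eta^{u_1}\boxtimes\dots\boxtimes\eta^{u_m}$. Its restriction to
$\{1\}\times Z_w$ is $\theta^*\rho^*(\eta^{u_1}\cdots\eta^{u_m})$. Now push
forward to $Q$, and use that restriction to the origin is an isomorphism
$K_T(Q)\to R(T)$ \cite[Theorem 5.4.17]{CG}.

(c) Let $\cZ^\circ$ consist of the points $(b,z,y)$ with $\theta(z)\in C_w^P$
and $y\notin\partial Y$. Such a point is determined by $b$ and by $\theta(z)$,
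which is the first coordinate of $\phi$. The proof of (a) also applies with
$Z_w$ replaced by any of the smooth divisors in (F3). Hence
$\cZ\setminus\cZ^\circ$ has smaller dimension than $\cZ$.

(d) By (F1) and (F2), the zero set of $f_u$ on $X^u_P$ is $\partial X^u_P$. Take
for $\Delta$ the divisor of $f_{u_1}\boxtimes\dots\boxtimes f_{u_m}$. This
section is nonzero on $(X_w^P)^m$, since each $u_i$ lies in $X_w^P$.
\end{proof}

\section{The main results}

Theorem \ref{mainthm} follows from the next statement, whose two parts are
proved in Sections \ref{sec:A} and \ref{sec:B}. By the \emph{Taylor
coefficients} of an element of $R(T)$ we mean its coefficients in
$\bZ[[x_1,\dots,x_r]]$.

\begin{theorem}\label{tech}
Let $u,v,w\in S$.
\begin{enumerate}
\item[(A)] All Taylor coefficients of
$(-1)^{l(u)+l(v)+l(w)}\chi_w(\eta^u\eta^v)$ are nonnegative.
\item[(B)] $\chi_w(\eta^u)=\delta_{u,w}$.
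\end{enumerate}
\end{theorem}

If $u\not\leq w$, then $X^u_P$ misses $X_w^P$, so $\eta^u$ pulls back to zero on
$Z_w$. In proving the theorem we may therefore assume $u,v\leq w$.

\begin{corollary}\label{equal}
For $u\in S$, we have $\rho^*\eta^u=[\xi^u_P]|_{V^S}$.
\end{corollary}

\begin{proof}
Let $\zeta^u\in K_T(M)$ be the class of the ideal sheaf of
$\overline{O^u}\setminus O^u$ in $\overline{O^u}$. Since $\rho$ is locally a
product with an affine space, $\rho^*\zeta^u=[\xi^u_P]|_{V^S}$. The orbits $O^v$
are $T$-modules, so the $\zeta^v$ span $K_T(M)$ over $R(T)$, by the localization
sequence and homotopy invariance \cite[\S5.2.14, Theorem 5.4.17]{CG}. Write
$\eta^u=\sum_{v\in S}c_v\zeta^v$. Proposition \ref{duality} and part (B) give
$c_w=\chi_w(\eta^u)=\delta_{u,w}$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma 10.1]{BCMP}}]\label{poly}
An element of $R(T)$ with nonnegative Taylor coefficients is a polynomial in
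$x_1,\dots,x_r$.
\end{lemma}

\begin{proof}
Suppose it involves a negative power of, say, $1+x_1$. Expand it in
$x_2,\dots,x_r$. Some coefficient is a Laurent polynomial in $1+x_1$ with a pole
at $x_1=-1$. For large $j$, the coefficient of $x_1^j$ in that Laurent
polynomial is $(-1)^j$ times a fixed nonzero polynomial in $j$. It thus takes
negative values, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Choose $S$ containing $u,v,w$. By \eqref{dchi} and Corollary \ref{equal},
$d^w_{u,v}(P)=\chi_w(\eta^u\eta^v)$. Apply Theorem \ref{tech}(A) and Lemma
\ref{poly}.
\end{proof}

\section{The mixing space and the proof of part (A)}\label{sec:A}

Use Proposition \ref{Z} with $m=2$ and $(u_1,u_2)=(u,v)$, and put
$\kappa=\chi_w(\eta^u\eta^v)$. Fix $\bj=(j_1,\dots,j_r)\in\bZ_{\geq0}^r$, write
$|\bj|=\sum j_i$, and let $\kappa_\bj$ be the Taylor coefficient of
$x_1^{j_1}\cdots x_r^{j_r}$ in $\kappa$. We must show that
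$(-1)^d\kappa_\bj\geq0$.

Let $T$ act on $E=\prod_i(\bC^{j_i+1}\setminus\{0\})$, through $e^{\alpha_i}$ on
the $i$-th factor. The quotient is $\bP=\prod_i\bP^{j_i}$. Let $\partial\bP$ be
the sum of the pull-backs of one hyperplane from each factor of positive
dimension. For a $T$-variety $Z$, the mixing space $Z_\bP=(E\times Z)/T$ is a
Zariski locally trivial bundle over $\bP$ with fiber $Z$. Equivariant maps and
classes induce maps and classes on mixing spaces, compatibly with proper direct
images. We mark these by the same subscript.

The character $e^{\alpha_i}$ induces the bundle $\cO(1)$ from the $i$-th factor,
so $-x_i$ induces the class of a hyperplane. Since $\chi(\bP^a,\cO(-1))$ is $1$
for $a=0$ and $0$ for $a>0$, we get
\begin{equation}\label{extract}
\chi\bigl(\bP,\kappa_\bP\cdot[\cO_\bP(-\partial\bP)]\bigr)
=(-1)^{|\bj|}\kappa_\bj .
\end{equation}

Let $D$ be the sum of $(\partial\cZ)_\bP$ and the pull-back of $\partial\bP$. It
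is an SNC divisor on the smooth variety $\cZ_\bP$. For a section
$\gamma\in\Gamma:=H^0(\bP,Q_\bP)$ of the vector bundle $Q_\bP$, define the
schemes
\[
N_\gamma:=q_\bP^{-1}(\gamma(\bP))\subset\cZ_\bP,\qquad
D_\gamma:=D\cap N_\gamma .
\]
They are projective, because a $T$-linearized $q$-ample line bundle on $\cZ$
induces a $q_\bP$-ample one.

The weights of $Q$ are positive roots, so $Q_\bP$ is globally generated.
Therefore $\{(\gamma,z):z\in N_\gamma\}$ is a bundle of affine spaces over
$\cZ_\bP$, of rank $\dim\Gamma-\dim Q$. Consider its projection to $\Gamma$.
Apply generic smoothness to the part lying over each stratum of $D$, and count
dimensions for the part lying over $\cZ_\bP\setminus\cZ^\circ_\bP$. For general
$\gamma$ we conclude that $N_\gamma$ is smooth of pure dimension $n=d+|\bj|$ (or
empty), that $D_\gamma$ is an SNC divisor on it, and that
$N_\gamma\cap\cZ_\bP^\circ$ is dense in it.

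In particular, $\gamma$ and $q_\bP$ are transverse. By base change and
Proposition \ref{Z}(b), the restriction of $[\cO(-(\partial\cZ)_\bP)]$ to
$N_\gamma$ has direct image $\kappa_\bP$ on $\bP$. The projection formula and
\eqref{extract} now give
\begin{equation}\label{euler}
\chi(N_\gamma,\cO_{N_\gamma}(-D_\gamma))=(-1)^{|\bj|}\kappa_\bj .
\end{equation}

Finally, consider $\phi_\bP:N_\gamma\to(X_w^P\times X_w^P)_\bP$. On $N_\gamma$,
the value of $\phi_\bP$ determines the point of $\bP$, and hence the value of
$q_\bP$. So $\phi_\bP$ is injective on $N_\gamma\cap\cZ^\circ_\bP$, by
Proposition \ref{Z}(c). The divisor $\Delta_\bP$ is ample relative to $\bP$, so
it becomes ample on adding a large multiple of the pull-back of $\partial\bP$.
By Proposition \ref{Z}(d), the inverse image of this ample divisor is $D_\gamma$
as a set. Lemma \ref{kv} and \eqref{euler} yield
\[
(-1)^d\kappa_\bj=\dim H^n(N_\gamma,\cO_{N_\gamma}(-D_\gamma))\geq0 .
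\]
This proves Theorem \ref{tech}(A).\qed

\section{Proof of part (B)}\label{sec:B}

Use Proposition \ref{Z} with $m=1$ and $u_1=u$. Then $Q$ is a point, $\cZ$ is
smooth and projective of pure dimension $d=l(w)-l(u)$, and
\[
\chi_w(\eta^u)=\chi_T(\cZ,\cO_\cZ(-\partial\cZ)).
\]
If $u=w$, then $X^u_P\cap X_w^P=\{w\}$. So $\cZ$ is one point, $\partial\cZ$ is
empty, and $\chi_w(\eta^w)=1$.

Let $u<w$, so that $d>0$. By Lemma \ref{kv} and Serre duality, it suffices to
show that $H^0(N,\omega_N(D))=0$ for each component $N$ of $\cZ$, where
$D=N\cap\partial\cZ$.

Let $\bC^*$ act through the cocharacter of $T$ with $e^{\alpha_i}(t)=t^{-1}$ for
all $i$. It has finitely many fixed points on $X_w^P$. As $\phi$ is generically
injective, it acts nontrivially on $N$. For a general point $z\in N\setminus D$,
put
\[
z_0=\lim_{t\to0}t\cdot z,\qquad z_\infty=\lim_{t\to\infty}t\cdot z .
\]
The point $z$ lies in the open piece of both Bia{\l}ynicki-Birula decompositions
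of $N$ \cite{BB}. Hence the cotangent weights are all $\leq0$ at $z_0$, and all
$\geq0$ at $z_\infty$. They are not all zero at $z_0$, because the action is
nontrivial. Moreover $z_0\notin D$, because the image of $z$ in $M$ lies in
$O^u$, which $\bC^*$ contracts to its origin as $t\to0$.

Suppose that $H^0(N,\omega_N(D))$ contains a nonzero eigenvector $\sigma$, of
weight $\mu$. At a fixed point, choose local parameters $y_1,\dots,y_d$ that are
eigenfunctions, of weights $\mu_1,\dots,\mu_d$, with $D=\{y_1\cdots y_c=0\}$.
The expansion of $\sigma$ there contains some term
\[
y_1^{a_1}\cdots y_d^{a_d}\,
\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_d}{y_d},
\qquad a_i\geq0\text{ for all }i,\quad a_i\geq1\text{ for }i>c,
\]
and so $\mu=\sum_i a_i\mu_i$. At $z_\infty$ this gives $\mu\geq0$. At $z_0$,
where $c=0$, it gives $\mu<0$. This contradiction proves Theorem \ref{tech}(B),
and completes the proof of Theorem \ref{mainthm}.\qed

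\end{document}
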